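\documentclass{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\DRb}{\overline{\rm DR}}

\title{Direct detection of neutralino dark matter:\\ twist-two corrections and squark exchange beyond NLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the complete one-loop SUSY-QCD correction to the twist-two neutralino-quark coupling for unmixed squarks and any neutralino-squark mass ratio. For compressed spectra, we factorise the squark-exchange amplitude and obtain both direct detection cross sections at NLO with next-to-leading-logarithmic resummation. The axial-vector and scalar amplitudes are carried to NNLO and next-to-next-to-leading logarithms, up to a matching constant that does not depend on the mass splitting. In a TeV-scale example, the cross sections rise by 19\% (spin-dependent) and 33\% (spin-independent) over the previously available approximations.
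\end{abstract}

\section{Squark exchange in the direct detection of dark matter}

The abundance of dark matter is known to about one per cent \cite{Planck}, and xenon detectors now test many of the particles proposed to explain it \cite{LZ}. The lightest neutralino $\chi$ of supersymmetry (SUSY) is one of them. If it is mostly a gaugino, its couplings to the Higgs and $Z$ bosons are small, and it scatters mainly through squarks. The rate is strongly enhanced when a squark is close to it in mass \cite{HIN11}, as happens in the coannihilation region.

Klasen, Kova\v{r}\'ik, Steppeler and Schmiemann obtained the scalar and axial-vector couplings at next-to-leading order (NLO) of SUSY-QCD \cite{KKS16,KKS17}. Dimension-six operators in simplified models were treated at the same order in Ref.~\cite{Borschensky}. For unmixed light-flavour squarks, however, the spin-independent amplitude is dominated by the twist-two quark operator \cite{DN}. To our knowledge, its squark-exchange coefficient has only been used at tree level, with or without leading-logarithmic (LL) running \cite{HNN,Mohan,Becker}.\footnote{The twist-two coupling that $W$ loops induce for a wino is known at NLO \cite{HIN15}.} Logarithms of a small mass splitting were summed at LL by Berlin, Robertson, Solon and Zurek, who introduced a heavy-particle theory for this purpose \cite{Berlin}.

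We go beyond these calculations in two steps. Section 2 gives the twist-two coefficient at NLO, including gluino loops. Section 3 treats compressed spectra with next-to-leading (NLL) and next-to-next-to-leading (NNLL) logarithms. There we express the amplitude through a Wilson-line correlator that also occurs in heavy-quark sum rules and quasi-parton distributions. Several of its two-loop coefficients can then be taken from the literature. We calculate the flavour-singlet one that spin-dependent scattering needs in addition.

\section{Neutralino-nucleon cross section at one loop}

Consider a squark of pole mass $M$ and a neutralino of mass $m<M$, coupled by
\begin{equation}
 {\cal L}=\tilde q^\dagger\bar\chi(\lambda_LP_L+\lambda_RP_R)q+{\rm h.c.}
\end{equation}
We define $y_+=(|\lambda_L|^2+|\lambda_R|^2)/2$, $y_-={\rm Re}\,\lambda_L^*\lambda_R$, $D=M^2-m^2$, $x=m^2/M^2$ and $a_s=\alpha_s/\pi$. The splitting $\omega=M-m$ is assumed to be much larger than the quark mass $m_q$ and the nucleon mass $m_N$.

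With the reduced mass $\mu_N$, the spin-independent and spin-dependent cross sections are $\sigma^{\rm SI}=4\mu_N^2f_N^2/\pi$ and $\sigma^{\rm SD}=12\mu_N^2a_N^2/\pi$, where
\begin{align}
 f_N&=-\frac{y_-}{4D}C_SS_q+\frac{y_+m}{2D^2}\Big[\frac34m_N(C_qX_q+C_gX_g)+\frac14C_mm_qS_q+C_GS_g\Big],\label{fN}\\
 a_N&=\frac{y_+}{4D}\big[C_A\,\Delta q+C_{\rm ps}\,\Delta\Sigma\big].\label{aN}
\end{align}
Here $S_q$ and $S_g$ are the nucleon matrix elements of $\bar qq$ and $a_sG^a_{\mu\nu}G^{a\mu\nu}$, divided by $2m_N$. The momentum fractions of $q+\bar q$ and of gluons are $X_q$ and $X_g$. The spin fraction is $\Delta q$, and $\Delta\Sigma$ is its sum over flavours. All are $\MSb$ quantities at a scale $\mu$, whose relation to hadronic input is standard \cite{HS}. Further squarks and the Higgs and $Z$ amplitudes of Ref.~\cite{KKS16} are added to Eqs.~(\ref{fN}) and (\ref{aN}). At leading order \cite{HNN},
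\begin{equation}
 C_S=C_q=C_m=C_A=1,\qquad C_G=-\frac{1-x}{48},\qquad C_g=C_{\rm ps}=0.
\end{equation}

Let $k$ and $n$ be the momentum and spin vector of the neutralino, and $p$ the momentum of a massless quark. In this section we set $M=1$, $\nu=2k\cdot p$ and $s=x+\nu$. The relevant part of the forward $s$-channel amplitude is
\begin{equation}
 \frac{\bar u\,\Omega\,u}{1-s},\qquad \Omega=\tfrac12\big[y_+(\slashed k+m\slashed n\gamma_5)-y_-m\big].
\end{equation}
Crossed graphs follow from $k\to-k$ and double the terms we need. The structures $1$ and $\slashed n\gamma_5$ at $p=0$ determine $C_S$ and $C_A$, and the term $\slashed k\,\nu$ determines $C_q$. We expand in $p$ before integrating in $d=4-2\ep$ dimensions, so that all loops in the effective theory vanish. On the open quark line $\gamma_5$ anticommutes.

\subsection*{Gluon loops}

The squark propagator correction $P$, the two vertex corrections $V$ and the box $B$ add up to
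\begin{equation}
 \frac{a_s}{3}\,\bar u\Big[\Omega\,\frac{P+2V}{1-s}+B\Big]u .
\end{equation}
Define $N=1/\ep+\ln\mu^2$ and $B_0(s)=N+2+(1-s)\ln(1-s)/s$. In Feynman gauge and in units of $a_s/3$, the squark self-energy is $2(1+s)B_0(s)-N-1$. Subtracting its on-shell value gives
\begin{equation}
 P=2N+4-2\,\frac{1+s}{s}\ln(1-s).
\end{equation}
With $\int_\ell=(\mu^2e^{\gamma_E})^\ep\int\dd^d\ell/(i\pi^{d/2})$, the other graphs are
\begin{align}
 V&=-\int_\ell\frac{\ell^2+2\slashed\ell\slashed k}{\ell^2(\ell-p)^2[1-(k+\ell)^2]}
 =B_0(s)-2c_\ep\int_0^1\!\dd\xi\,\dd z\,\frac{z\,[z\xi\nu-(1-z)x]}{F^{1+\ep}},\\
 B&=\int_\ell\frac{\gamma^\alpha\slashed\ell\,\Omega\,\slashed\ell\gamma_\alpha}{(\ell^2)^2(\ell-p)^2[1-(k+\ell)^2]}\nonumber\\
 &=c_\ep\int_0^1\!\dd\xi\,\dd z\,(1-\xi)z^2\Big[\frac{\gamma^\alpha\gamma^\beta\Omega\gamma_\beta\gamma_\alpha}{2F^{1+\ep}}-(1+\ep)\frac{\gamma^\alpha\slashed Q\,\Omega\,\slashed Q\gamma_\alpha}{F^{2+\ep}}\Big].
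\end{align}
We have used $\slashed pu=0$ and defined $c_\ep=(\mu^2e^{\gamma_E})^\ep\,\Gamma(1+\ep)$, $F=(1-z)(1-zx-z\xi\nu)$ and $Q=z\xi p-(1-z)k$.

Two integrals and their derivatives suffice. With $l=\ln(1-x)$, they are
\begin{align}
 I_1&=c_\ep\int_0^1\frac{z^2\,\dd z}{[(1-z)(1-zx)]^{1+\ep}}=\frac1{1-x}\Big[-N+\frac{1-x}{x}+\frac{1+x^2}{x^2}\,l\Big],\\
 I_2&=\int_0^1\frac{z^2\,\dd z}{(1-zx)^2}=\frac{2-x}{x^2(1-x)}+\frac{2l}{x^3}.
\end{align}
The vertex at $\nu=0$ is $V_0=N-(1+x)l/x$. Its slope in $\nu$ is $B_0'-I_1+xI_2=(V_0+1)/(1-x)$. The box multiplies the scalar structure by $(2-\ep)^2I_1-2xI_2$ and the axial one by $(1-\ep)^2I_1-xI_2$.

For the twist-two structure, $\slashed Q\slashed k\slashed Q=(1-z)^2x\,\slashed k$ between the spinors. The term of the box linear in $\nu$ is therefore $\slashed k\,\nu\,[(1-\ep)^2I_1'+xI_2']/3$. Relative to the tree-level term $\slashed k\,\nu/(1-x)^2$, we find
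\begin{align}
 P+2V:&\quad 6N+8+\frac2x+\frac{2-8x-6x^2}{x^2}\,l,\\
 B:&\quad\frac13\Big[-N-2+\frac{11}{x}-\frac8{x^2}+\frac{x^3-6x^2+15x-8}{x^3}\,l\Big].
\end{align}

The scalar, axial and twist-two sums have the poles $(0,\,3,\,17/3)/\ep$. A common $3/\ep$ cancels against the gluino loops below, or renormalises $y_\pm$ if the gluino is decoupled. The remainders $(-3,\,0,\,8/3)/\ep$ are removed by the known operator counterterms. With $\mu_s=D/M$ and $L=\ln(\mu^2/\mu_s^2)$, the finite parts are
\begin{align}
 \delta_S&=6,\qquad \delta_A=3L+6-\frac1x-\frac{(1-x)(1+3x)}{x^2}\ln(1-x),\label{dA}\\
 \delta_q&=\frac{17}{3}L+\frac{22x^2+17x-8}{3x^2}-\frac{(1-x)(17x^2-13x+8)}{3x^3}\ln(1-x).\label{dq}
\end{align}
Equation (\ref{dq}) is new. Equation (\ref{dA}) concerns the operators of Refs.~\cite{KKS16,Borschensky} and is needed in Sec.~3.

The poles at $x=0$ cancel, leaving $\delta_A=3L+17/2$ and $\delta_q=17L/3+265/18$. In this limit the squark acts as a scalar leptoquark, which provides two checks. The first value is the known four-fermion matching correction \cite{ACG}. The constant $265/18$ is the second moment of the quark coefficient function for resonant production \cite{GS}.

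\subsection*{Gluino loops}

We now take an unmixed squark with a single coupling $\lambda=\lambda_L$ in the $\DRb$ scheme. The right-handed case follows by parity. Let $r=m_{\tilde g}^2/M^2>1$ and $\eta=\cos(2\arg\lambda)$, with phases chosen such that $m$ and $m_{\tilde g}$ are positive and the gluino coupling is real.

Assign Feynman parameters $\alpha$, $z$ and $\beta=1-\alpha-z$ to the gluino, quark and squark lines, and write $\int_\triangle$ for $\int\dd\alpha\,\dd z$ over $\alpha,\beta,z\ge0$. The vertex and box share the denominator
\begin{equation}
 E=\alpha r+\beta-z(1-z)x-\alpha z\nu .
\end{equation}
The vertex needs a gluino mass insertion, and its quark numerator reduces to $(1-z)\slashed k$. It shifts $\lambda$ by $(2a_s/3)\lambda^*\sqrt{xr}\int_\triangle(1-z)/E$. The quark and squark self-energies have the poles $-1/\ep$ and $-2/\ep$, which supply the cancellation used above. The finite terms multiply the tree amplitude by $1+a_sR/3$, with
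\begin{align}
 R(\nu)&=-1+2\int_0^1\!\dd z\,z\ln\frac{z+(1-z)r}{\mu^2}+2\,\frac{b(s)-b(1)}{s-1}+4\eta\sqrt{xr}\int_\triangle\frac{1-z}{E},\label{R}\\
 b(s)&=(s-r)\int_0^1\!\dd z\,\ln\frac{z[r-(1-z)s]}{\mu^2}.
\end{align}
The four terms of $R$ are the conversion of $\lambda$ to the $\MSb$ scheme \cite{MV}, the quark residue, the squark self-energy and the two vertices.

For the box, put $k_\pm=k\pm mn$. Omitting the factor $|\lambda|^2$, the tree amplitude is $\bar u\slashed k_-P_Lu/[2(1-s)]$. In units of $a_s/3$, the box is
\begin{align}
 &2\int_\ell\frac{\bar u(\slashed p-\slashed\ell)P_Lu\;(\ell+k)\cdot k_+}{[(p-\ell)^2-r]\,(\ell+k)^2\,(\ell^2-1)^2}\nonumber\\
 &\qquad=\int_\triangle\beta\,\bar u\Big[\frac{\slashed k_+}{E}+2z\slashed k\,\frac{(1-z)x+\alpha\,p\cdot k_+}{E^2}\Big]P_Lu .
\end{align}
Extracting the terms $\slashed n$ and $\slashed k\,\nu$ gives, with $E$ taken at $\nu=0$,
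\begin{align}
 \tilde\delta_A&=R(0)-2(1-x)\int_\triangle\frac\beta E,\\
 \tilde\delta_q&=R(0)+(1-x)R'(0)+4(1-x)^2\int_\triangle\alpha\beta z\Big[\frac1{E^2}+\frac{2z(1-z)x}{E^3}\Big].
\end{align}
The complete one-loop coefficients are
\begin{equation}
 C_q=1+\frac{a_s}{3}(\delta_q+\tilde\delta_q),\qquad C_A=1+\frac{a_s}{3}(\delta_A+\tilde\delta_A).\label{NLO}
\end{equation}
They hold for any neutralino composition. For a decoupled gluino, one omits $\tilde\delta_{q,A}$ and uses the $\MSb$ couplings $y_\pm(\mu)$. The results then hold for any squark mixing, with $C_S=1+2a_s$.

\subsection*{External gluons}

The gluon twist-two coupling is known \cite{DN,Berlin}. We derive it briefly to have it in the same scheme. The amplitude for $\chi(k)g(p)\to\tilde q(k')\bar q(p')$ contains
\begin{equation}
 \frac{\slashed p\slashed\varepsilon}{2p\cdot p'}+\frac{k'\cdot\varepsilon}{p\cdot k'}-\frac{p'\cdot\varepsilon}{p\cdot p'} .
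\end{equation}
Let $z=(1-x)/\nu$, $w=1-1/s$ and $u=2p\cdot p'/(w\nu)$. We square, average over $d-2$ polarisations and normalise the quark Born term to $\delta(1-z)$. This gives
\begin{equation}
 \frac{a_s}{4}\int_0^1\frac{\dd u}{u}\Big[\frac{\mu^2s}{(s-1)^2u(1-u)}\Big]^\ep\Big[1-\frac{2z(1-z)(1-u)}{(1-\ep)(1-wu)^2}\Big].
\end{equation}
After subtraction of the collinear pole, it becomes
\begin{equation}
 \rho_g(z)=\frac{a_s}{4}\Big\{[z^2+(1-z)^2]\ln\frac{(s-1)^2}{\mu^2}-\ln s+4z(1-z)\Big\},
\end{equation}
where $s=x+(1-x)/z$. By the dispersion relation in $\nu$, the spin-two coefficient is the second moment of $\rho_g$. The two cuts contribute equally, so that
\begin{equation}
 C_g=2\int_0^1\dd z\,z\rho_g(z)=-\frac{a_s}{4}\Big[\frac23L+\frac1x+\frac{(1-x)^2}{x^2}\ln(1-x)\Big].\label{Cg}
\end{equation}

\section{Compressed spectra beyond one loop}

We now assume $\omega\ll M$ and $\omega\ll m_{\tilde g}-M$. Following Ref.~\cite{Berlin}, we integrate out the hard modes and describe the squark by a static colour-triplet field $h$ with residual mass $\omega$. The interactions of lowest dimension couple the neutralino to $h^\dagger q_{L,R}/\sqrt{2M}$ and to their charge conjugates. Their coefficients $\hat\lambda_{L,R}(\mu)$ contain all hard loops and define $\hat y_\pm(\mu)$. Other operators, including neutralino-quark contact terms, are suppressed by $\omega/M$.

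A static field forms no loops. Its propagator over a Euclidean time $\tau>0$ is exactly $e^{-\omega\tau}[\tau,0]$, where $[\tau,0]$ is a straight Wilson line. At second order in $\hat\lambda$, and to all orders in $\alpha_s$, we therefore have
\begin{align}
 f_N&=\frac1{8M}\int_0^\infty\!\dd\tau\,e^{-\omega\tau}\big[\hat y_+W_{\gamma^0}(\tau)-\hat y_-W_1(\tau)\big],\nonumber\\
 a_N&=\frac{\hat y_+}{8M}\int_0^\infty\!\dd\tau\,e^{-\omega\tau}\,W_{\gamma^3\gamma_5}(\tau).\label{fact}
\end{align}
Here $W_\Omega$ is the part of $\langle N|\bar q(\tau)\Omega[\tau,0]q(0)|N\rangle/(2m_N)$ that is even under charge conjugation, with the vacuum term subtracted. This projection results from adding squark and antisquark exchange. The nucleon is at rest and polarised along the third axis.

The integrals are dominated by $\tau\sim1/\omega$. Up to relative corrections of order $m_N/\omega$, we may thus use the operator product expansion
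\begin{align}
 W_1&=c_SS_q,\qquad W_{\gamma^3\gamma_5}=c_A\Delta q+c_{\rm ps}\Delta\Sigma,\nonumber\\
 W_{\gamma^0}&=\tau\Big[\frac34m_N(c_qX_q+c_gX_g)+\frac14c_mm_qS_q+c_GS_g\Big].
\end{align}
The coefficients depend on $L_\tau=\ln(\mu^2\tau^2e^{2\gamma_E}/4)$. Since $\mu_s\to2\omega$, the $\tau$ integral turns $c_i$ into $C_i$ by simple substitutions. They are $L_\tau\to L$ and $L_\tau^2\to L^2+2\pi^2/3$ in the first line, and $L_\tau\to L+2$ in the second.

Scalar operators have the same coefficients in the nucleon as in the vacuum. Chetyrkin and Grozin computed them for the static heavy-light correlator. For $n_f$ flavours and in our normalisation, Eqs.~(37) and (41) of Ref.~\cite{CG21} give
\begin{align}
 c_S&=1+2a_s+a_s^2\Big[\Big(\frac{55}{18}+\frac{7\pi^2}{54}-\frac{n_f}{3}\Big)L_\tau+\frac{535}{36}+\frac{53\pi^2}{108}-\frac{14\zeta_3}{9}-\frac{8n_f}{9}\Big],\nonumber\\
 c_m&=1+a_s\Big(L_\tau-\frac53\Big),\qquad c_G=\frac{68\pi^2-885}{6912}\,a_s .\label{cS}
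\end{align}

In the graphs for $c_A$, the operator lies on the open quark line, so $\gamma_5$ can be moved to an external spinor. Hence $c_A$ equals the non-singlet coefficient of the vector current with its index orthogonal to the Wilson line. This is the lowest moment of the quasi-distribution coefficient of Li, Ma and Qiu \cite{LMQ}. From App.~B of Ref.~\cite{Su},
\begin{align}
 c_A=1+a_s\Big(L_\tau+\frac53\Big)+a_s^2\Big[&\Big(\frac{15}8-\frac{n_f}{12}\Big)L_\tau^2+\Big(9.2933-\frac{5n_f}{12}\Big)L_\tau\nonumber\\
 &+12.959-1.0856\,n_f\Big].\label{cA}
\end{align}

\subsection*{The two-loop singlet coefficient}

In the graphs for $c_{\rm ps}$, the quark fields of the operator are contracted, and two gluons connect the resulting loop to an external quark. We work in Euclidean space, with the Wilson line along a unit vector $v$. Following Larin \cite{Larin}, we replace $\gamma^3\gamma_5$ by the antisymmetrised product $\Omega=v_\alpha\gamma_{\alpha12}$.

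For a constant external field $\psi$, let $j_{\mu\rho\nu}=\bar\psi\gamma_{\mu\rho\nu}\psi$ and $j_\Omega=\bar\psi\Omega\psi$. Define also $J=j_{\mu\rho\nu}\gamma_{\mu\rho\nu}$ and $J_p=j_{\mu\rho\nu}\gamma_{\mu\sigma\nu}p_\rho p_\sigma/p^2$. Then
\begin{equation}
 \slashed pJ\slashed p=p^2(6J_p-J),\qquad\slashed pJ_p\slashed p=p^2J_p,\qquad{\rm tr}\,\Omega J=3\,{\rm tr}\,\Omega J_v=-24j_\Omega .\label{alg}
\end{equation}
The two orderings of the gluons on the external line combine into the colour-summed propagator
\begin{equation}
 G_{\mu\nu}(y)=2g_s^2C_Fj_{\mu\rho\nu}\,\partial_\rho\!\int\!\frac{\dd^d\ell}{(2\pi)^d}\frac{e^{i\ell\cdot y}}{(\ell^2)^3}
 =g_s^2C_Fj_{\mu\rho\nu}\,y_\rho\,\frac{\Gamma(1-\ep)(y^2)^\ep}{32\pi^{d/2}\ep}.
\end{equation}
It is antisymmetric, so the graph with both ends on the Wilson line vanishes. We express the other two graphs through $\kappa=C_FT_F(\alpha_s/4\pi)^2j_\Omega=a_s^2j_\Omega/24$.

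If both ends lie on the quark propagator, the inner loop is
\begin{equation}
 \int\!\frac{\dd^d\ell}{(2\pi)^d}\frac{(p-\ell)_\sigma\ell_\rho}{(p-\ell)^2(\ell^2)^3}
 =\frac{\beta_\ep}{4(4\pi)^{d/2}(p^2)^{1+\ep}}\Big[2(1+\ep)\frac{p_\sigma p_\rho}{p^2}-\delta_{\sigma\rho}\Big],
\end{equation}
with $\beta_\ep=\Gamma(1+\ep)\Gamma(-\ep)\Gamma(2-\ep)/\Gamma(2-2\ep)$. Using Eq.~(\ref{alg}), we obtain
\begin{align}
 T_1&=-\frac{C_FT_Fg_s^4\beta_\ep}{2(4\pi)^{d/2}}\int\!\frac{\dd^dp}{(2\pi)^d}\,e^{-i\tau p\cdot v}\,\frac{{\rm tr}\,\Omega(J-d\,J_p)}{(p^2)^{2+\ep}}\nonumber\\
 &=\frac{C_FT_Fg_s^4j_\Omega}{(4\pi)^d}\Big(\frac{\tau^2}4\Big)^{2\ep}\frac{4\beta_\ep\Gamma(2-2\ep)}{\Gamma(3+\ep)}
 =\kappa\Big[-\frac2\ep-4L_\tau+5\Big].
\end{align}

If one end lies on the Wilson line, we use the quark propagator $S(y)=\Gamma(d/2)\slashed y/(2\pi^{d/2}|y|^d)$ and find
\begin{align}
 T_2&=T_Fg_s^2\int_0^\tau\!\dd t\int\!\dd^dy\;{\rm tr}\big[\Omega S(-y)\gamma_\mu S(y-\tau v)\big]G_{\mu\nu}(y-tv)v_\nu\nonumber\\
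 &=\frac{C_FT_Fg_s^4j_\Omega\,\Gamma^2(d/2)\Gamma(1-\ep)\,\tau}{16\pi^{3d/2}(d-1)\,\ep}\int_0^\tau\!\dd t\int\!\dd^dy\,\frac{y_\perp^2\,|y-tv|^{2\ep}}{|y|^d|y-\tau v|^d}.
\end{align}
The $y$ integral converges. Without the factor $|y-tv|^{2\ep}$, one Feynman parameter gives $(d-1)\pi^{d/2}\Gamma(1-\ep)\tau^{2-d}/[2\Gamma^2(d/2)]$. Expanding that factor therefore yields
\begin{equation}
 T_2=\kappa\Big[\frac8\ep+16L_\tau+8\langle Y\rangle\Big],\qquad Y=\int_0^1\dd t\,\ln(y-tv)^2 .
\end{equation}
The average is taken in four dimensions, with the normalised weight $2y_\perp^2/(3\pi^2|y|^4|y-v|^4)$.

Let $y_0=y\cdot v$ and $\rho=|y_\perp|$, and let $\theta$ be the angle under which the unit segment is seen from $y$. Then
\begin{equation}
 Y=y_0\ln y^2+(1-y_0)\ln(y-v)^2-2+2\rho\theta .
\end{equation}
The same Feynman parametrisation gives $\langle y_0(y^2)^e\rangle=1/[(1-e)(2+e)]$, so each logarithmic term averages to $1/4$.

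In the $(y_0,\rho)$ half-plane, the weight is $8\sin^4\theta/(3\pi)$. We use the bipolar coordinates $\theta$ and $\zeta=\ln(|y|/|y-v|)$. With $H=2(\cosh\zeta-\cos\theta)$, one has $\rho=\sin\theta/H$ and $\dd y_0\,\dd\rho=\dd\theta\,\dd\zeta/H^2$. Integrating over $\zeta$ and setting $\phi=\pi-\theta$ leaves
\begin{equation}
 \langle\rho\theta\rangle=\frac1{3\pi}\int_0^\pi\!\dd\phi\,(\pi-\phi)\Big[\phi(2+\cos2\phi)-\frac32\sin2\phi\Big]=\frac{\pi^2}9-\frac5{12}.
\end{equation}
It follows that $\langle Y\rangle=2\pi^2/9-7/3$ and
\begin{equation}
 T_1+T_2=\kappa\Big[\frac6\ep+12L_\tau+\frac{16\pi^2}{9}-\frac{41}3\Big].
\end{equation}

The renormalisation constants of the singlet and non-singlet axial currents differ by $n_fC_FT_F(\alpha_s/4\pi)^2(6/\ep+3)$, including the finite part \cite{Larin}. We must therefore subtract $\kappa(6/\ep+3)$. The pole cancels, which checks the calculation, and we arrive at
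\begin{equation}
 c_{\rm ps}=a_s^2\Big[\frac{L_\tau}{2}+\frac{2\pi^2}{27}-\frac{25}{36}\Big].\label{cps}
\end{equation}

\subsection*{Matching and resummation}

For $x\to1$, Sec.~2 gives $\delta_S=6$, $\delta_A=3L+5$ and $\delta_q=17L/3+31/3$. The first two reproduce the one-loop terms of Eqs.~(\ref{cS}) and (\ref{cA}). The third corresponds to $c_q=1+(a_s/3)(17L_\tau/3-1)$, the known moment for a Dirac matrix parallel to the Wilson line \cite{Izubuchi}. This checks Eq.~(\ref{fact}) in three channels and shows that gluon loops do not change $\hat y_\pm$ at one loop.

In the same limit, $\tilde\delta_A$ and $\tilde\delta_q$ both tend to $R(0)$, as factorisation requires. The denominator becomes $E=\alpha(r-1)+(1-z)^2$, and the integrals in Eq.~(\ref{R}) are elementary. For unmixed squarks,
\begin{align}
 \hat y_+(M)&=y_+\Big[1+\frac{a_s(M)}3h_1+a_s^2(M)\,h_2+\dots\Big],\label{hard}\\
 h_1&=-\frac72-2r-\frac r{r-1}+\Big[2+\frac{r^2}{(r-1)^2}\Big]\ln r+2(1-r^2)\ln\Big(1-\frac1r\Big)\nonumber\\
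 &\quad+2\eta\sqrt r\,\Big[1+\frac{\ln r}{r-1}+(r-1)\ln\Big(1-\frac1r\Big)\Big].
\end{align}
For a decoupled gluino and any mixing, $\hat y_\pm(M)=y_\pm(M)[1+{\cal O}(a_s^2)]$.

The scale dependence of $\hat y_\pm$ compensates that of two static heavy-light currents, whose anomalous dimension is known at three loops \cite{CG03}. We count the top mass as a hard scale and set $n_f=5$. Then
\begin{align}
 \frac{\dd\ln\hat y_\pm}{\dd\ln\mu^2}&=-a_s-2.3488\,a_s^2-4.4956\,a_s^3,\nonumber\\
 \frac{\dd a_s}{\dd\ln\mu^2}&=-\frac{23}{12}a_s^2-\frac{29}{12}a_s^3-\frac{9769}{3456}a_s^4 .
\end{align}
With $a_0=a_s(M)$ and $a_1=a_s(2\omega)$, the solution is $\hat y_\pm(2\omega)=U\hat y_\pm(M)$, where
\begin{equation}
 U=\Big(\frac{a_1}{a_0}\Big)^{12/23}\exp\big[0.5676\,(a_1-a_0)+0.4302\,(a_1^2-a_0^2)\big].\label{U}
\end{equation}
The power is the LL factor. The two terms in the exponent enter at NLL and NNLL.

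We can now state the result for compressed spectra. In Eqs.~(\ref{fN}) and (\ref{aN}), replace $y_\pm$ by $U\hat y_\pm(M)$, take the matrix elements at $\mu=2\omega$, and use
\begin{equation}
\boxed{\begin{aligned}
 C_A&=1+\tfrac53a_1+17.13\,a_1^2, & C_{\rm ps}&=\big(\tfrac{2\pi^2}{27}-\tfrac{25}{36}\big)a_1^2,\\
 C_S&=1+2a_1+13.39\,a_1^2, & C_m&=1+\tfrac13a_1,\\
 C_q&=1+\tfrac{31}9a_1,\quad C_g=-\tfrac14a_1,\quad & C_G&=\tfrac{68\pi^2-885}{6912}\,a_1 .
\end{aligned}}\label{final}
\end{equation}
At leading power, both cross sections are thereby complete at NLO+NLL.

The axial amplitude and the scalar amplitude proportional to $\hat y_-$ are complete at NNLO+NNLL in terms of $\hat y_\pm(M)$. Relating these couplings to Lagrangian parameters at that order requires the two-loop constant $h_2$ and its analogue for $\hat y_-$, which we have not computed. They depend neither on $\omega$ nor on the target. For a decoupled gluino they are equal by parity, and so cancel in the ratio of the two amplitudes.

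\section{Numerical results}

The following numbers are direct evaluations of the formulae above. Table~\ref{tab1} shows that gluon loops correct the twist-two coefficient 1.7 to 2.1 times as much as the axial one. For a light neutralino, a decoupled gluino and $\alpha_s(M)=0.087$, they raise $C_q$ by 14\%.

\begin{table}[ht]
\centering
\caption{One-loop coefficients at $\mu=(M^2-m^2)/M$.}\label{tab1}
\vspace*{2mm}
\begin{tabular}{|c|ccccc|}
\hline
$x=m^2/M^2$ & 0 & 0.25 & 0.5 & 0.9 & 1\\
\hline
$\delta_q$ & 14.72 & 14.09 & 13.31 & 11.40 & 10.33\\
$\delta_A$ & 8.50 & 8.04 & 7.47 & 5.94 & 5.00\\
$4C_g/a_s$ & $-1.50$ & $-1.41$ & $-1.31$ & $-1.08$ & $-1.00$\\
\hline
\end{tabular}
\end{table}

As a compressed example, we take an unmixed up squark with $M=1$~TeV, $2\omega=M_Z$, $m_{\tilde g}=2$~TeV and $\eta=1$, for which $h_1=3.43$. We use $\alpha_s(M_Z)=0.118$, $\alpha_s(M)=0.087$ and the proton moments $X_u=0.259$ and $X_g=0.464$ at $M_Z$ \cite{HNN}. The singlet coefficient $C_{\rm ps}=0.037a_1^2$ turns out to be negligible at this scale. Table~\ref{tab2} lists the cross sections at leading power in $\omega/M$.

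\begin{table}[ht]
\centering
\caption{Proton cross sections divided by their tree-level values, with matrix elements at $M_Z$. The fixed-order column uses $\alpha_s(M)$, and the last column sets $h_2=0$.}\label{tab2}
\vspace*{2mm}
\begin{tabular}{|c|cccc|}
\hline
 & LL & NLO & NLO+NLL & NNLO+NNLL\\
\hline
$\sigma^{\rm SD}_p$ & 1.37 & 1.47 & 1.67 & 1.75\\
$\sigma^{\rm SI}_p$ (twist two) & 1.37 & 1.56 & 1.83 & --\\
\hline
\end{tabular}
\end{table}

The spin-dependent cross section lies 19\% above its fixed-order NLO value, and the last order contributes about 5\%. Each unit of $h_2$ would change it by 0.15\%. The spin-independent cross section lies 33\% above the LL approximation.

Away from the compressed limit, we have not calculated the corrections to $C_m$ and $C_G$. These terms are small for an up squark. With $m_uS_u=0.019\,m_N$ and $S_g\simeq-0.84\,m_N$ \cite{HNN}, their leading-order contributions are about 2\% and $9\%\times(1-x)$ of the twist-two amplitude.

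\section{Conclusion}

We have extended the NLO description of neutralino-nucleon scattering in two directions. Equations (\ref{NLO}) and (\ref{Cg}) give the twist-two amplitude at NLO of SUSY-QCD for unmixed squarks, with the full dependence on the neutralino, squark and gluino masses. This amplitude dominates spin-independent scattering through light-flavour squarks and had been available only at leading order.

For compressed spectra, Eq.~(\ref{fact}) reduces squark exchange to a Wilson-line correlator in the nucleon. Published coefficients of this correlator, together with the new singlet term (\ref{cps}), lead to Eq.~(\ref{final}). It gives both cross sections at NLO+NLL, and the axial-vector and scalar amplitudes at NNLO+NNLL up to the two-loop hard matching. That matching and the two-loop twist-two coefficients remain to be calculated.

\end{document}
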